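\documentclass[10pt,reqno]{amsart}
\usepackage[top=30mm,bottom=30mm,inner=20mm,outer=20mm]{geometry}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title[Fermions in strong external fields]{Equilibrium, bound states and the adiabatic limit\\ for fermions in strong external electromagnetic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A massive Dirac field in thermal equilibrium is exposed to a smooth, compactly supported electromagnetic potential of arbitrary strength. After a smooth switching, the state is quasi-equivalent to the new equilibrium state and has finite relative entropy at every temperature. Both facts were previously known for small potentials. We then compute the limits of the state and of the relative entropy for infinitely slow switching. Eigenvalues may emerge from the continuous spectrum, cross each other and traverse the mass gap, and threshold resonances are allowed. The limit of the entropy is a finite sum of Kullback--Leibler divergences, one for each eigenvalue curve. The only spectral condition is that no eigenvalue emerges at the same time and threshold at which a curve traversing the gap ends. This condition holds generically, and an example shows that it cannot be omitted. As a byproduct we determine the number of adiabatically created pairs.
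\end{abstract}

\maketitle

\section{Introduction}

An infinite system in thermal equilibrium is expected to respond to a local perturbation in two simple ways. If the perturbation is kept constant, the system should relax to the perturbed equilibrium state. If it is applied slowly enough, the process should be reversible, so that the relative entropy between the actual state and the equilibrium state is small. Under ergodicity assumptions the second statement is the isothermal theorem \cite{ASF}. The Dirac field in an external potential is one of the few relativistic models in four dimensions in which both expectations can be tested beyond perturbation theory.

The thermodynamics of this model was developed by Brunetti, Fredenhagen and Pinamonti \cite{BFP}. Following \cite{FL}, they switch the potential on smoothly and describe the interaction by a bounded operator $\mathcal K$ on the one-particle space. They construct the perturbed KMS state by a series which is shown to converge for $\beta\|\mathcal K\|<1$ \cite[Theorem 5]{BFP}. Under this and further smallness conditions they obtain approach to equilibrium, quasi-equivalence with the free KMS state and finiteness of Araki's relative entropy \cite{Araki}. They also argue that, for small potentials, the relative entropy vanishes in the adiabatic limit, and they point out that bound states can lead to non-equilibrium steady states.

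We first remove the smallness conditions (Theorem \ref{thm:strong}). The adiabatic limit then meets a new difficulty. The free Dirac operator has no eigenvalues, so every bound state has to come out of one of the thresholds $\pm m$ during the switching. There the spectral gap closes, and the eigenprojection need not have a limit in norm. The adiabatic theorems with or without a gap \cite{Kato50,AE,Teufel} do not cover this situation.

Few rigorous results are available. Cornean, Duclos and Purice \cite{CDP} construct adiabatic steady states when the eigenvalues stay away from the continuous spectrum, and leave the opposite case as an open problem. Cornean, Jensen and Nenciu \cite{CJN} treat an eigenvalue which enters the continuum in a model of mesoscopic transport. The idea that a re-emerging bound state carries the occupation number of the threshold goes back to their work. For the Dirac equation, after earlier work of Nenciu \cite{Nenciu}, Pickl and D\"urr \cite{PD} prove that a bound state which dives into the continuum does not come back. They assume a positive electric potential, a single eigenvalue curve and the absence of a threshold resonance, although they need less smoothness than we do. Cornean, Jensen, Kn\"orr and Nenciu \cite{CJKN} prove the analogous statement for a two-channel model, and note that the case of a threshold resonance is open.

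We treat general electromagnetic potentials, any number of eigenvalue curves, and threshold resonances and eigenvalues of any multiplicity. Suppose that the $j$-th curve has multiplicity $d_j$, begins at the energy $a_j=\pm m$ and ends at the energy $b_j\in[-m,m]$. Let $\omega'_T$ be the state after a switching of duration $T$, let $\omega$ be the final equilibrium state, and let $f$ be the Fermi function. Our main result, Theorem \ref{thm:main}, contains the formula
\[
\lim_{T\to\infty}\mathscr S(\omega'_T,\omega)=\sum_j d_j\left(f(a_j)\log\frac{f(a_j)}{f(b_j)}+(1-f(a_j))\log\frac{1-f(a_j)}{1-f(b_j)}\right).
\]
It also gives the limit of the state, in which each bound state has the occupation number $f(a_j)$. The main step is Theorem \ref{thm:noreturn}, which says that amplitude lost to the continuous spectrum is not recovered at a later macroscopic time. Its proof uses no expansion of the perturbed resolvent at a critical coupling. We use instead a bound, valid at all couplings, on the strength with which a normalized solution can radiate at the threshold energy.

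One condition, called (N) below, is needed: no curve may begin at the same time and threshold at which a curve traversing the gap ends. It holds for all potentials of definite sign which are switched on monotonically, for all magnetic potentials, and generically (Proposition \ref{prop:N}). It is natural to hope that it is superfluous for monotone switching, but Proposition \ref{prop:example} disproves this. When (N) fails, partial recapture is to be expected, as found in the physics literature on levels which touch a threshold \cite{SP,Azizi}. We do not compute the limit in that case in general, and we give no rates of convergence.

We express the relative entropy through a measure of transition probabilities which does not depend on the temperature. The formula holds for arbitrary gauge invariant quasi-free states, without the hypotheses of \cite[Proposition 11]{BFP}. It is a spectral form of the functional of Lewin and Sabin \cite{LS}, for which Deuchert, Hainzl and Seiringer \cite{DHS} gave general trace formulas. In finite dimensions the measure is familiar from \cite{NS}. For us the formula is a tool, and we include a short proof.

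The paper is organized as follows. Section \ref{se:entropy} introduces the model and the transition measure. Section \ref{se:strong} deals with equilibrium states for an arbitrary smooth switching. In Section \ref{se:slow} we study the one-particle dynamics for slow switching, and in Section \ref{se:limit} we prove the main theorem. The appendix collects the spectral and dispersive facts which we use, and the proofs of the two propositions on condition (N).

\section{Quasi-free states and their relative entropy}\label{se:entropy}

\subsection{The regularized interaction}\label{se:model}

Let $\mathcal H=L^2(\R^3,\mathbb C^4)$ and $D=-i\vec\alpha\cdot\nabla+m\alpha^0$, with $m>0$ and the Dirac matrices $\alpha^0,\vec\alpha$. We consider a smooth real potential $(A^0,\vec A)$ which is supported in a fixed ball $B$, vanishes for $t\le0$ and is independent of time for $t\ge T$. We put $V(t)\doteq A^0(t)+\vec\alpha\cdot\vec A(t)$ and $H\doteq D+V(T)$. Let $U(t,t')$ be the propagator of $i\partial_t\Psi=(D+V(t))\Psi$, and let $U\doteq U(T,0)$. Then
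\be\label{eq:Y}
Y\doteq U^*HU=D+\mathcal K,\qquad \mathcal K=\int_0^TU(0,t)\dot V(t)U(t,0)\,dt .
\ee
Up to a translation in time, $\mathcal K$ is the interaction of \cite{BFP}.

An operator $0\le\gamma\le1$ on $\mathcal H$ defines a gauge invariant quasi-free state on the CAR algebra by $\omega_\gamma(\psi(\varphi')^*\psi(\varphi))=\langle\varphi,\gamma\varphi'\rangle$. We call $\gamma$ its density. For $\beta>0$ and $\mu\in\R$ let $f(E)\doteq(1+e^{\beta(E-\mu)})^{-1}$. We compare
\[
\omega'\doteq\omega_{Uf(D)U^*}\qquad\text{and}\qquad\omega\doteq\omega_{f(H)} .
\]
The first state evolves from the free KMS state, and the second is the KMS state for $H$. The automorphism induced by $U$ maps them to $\omega_{f(D)}$ and $\omega_{f(Y)}$, which for $\mu=0$ are the states $\omega^\beta$ and $\omega^{\beta K}$ of \cite{BFP}. We write $\|\cdot\|_{HS}$ and $\|\cdot\|_{\rm tr}$ for the Hilbert--Schmidt and trace norms, and $\langle x\rangle=(1+x^2)^{1/2}$.

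\subsection{The transition measure}

Let $X$ and $Y$ be selfadjoint operators on a separable Hilbert space. The maps $Z\mapsto1_J(Y)Z1_I(X)$ extend to a projection valued measure $\mathcal E$ on $\R^2$, which acts on the Hilbert space of Hilbert--Schmidt operators \cite{BS}. We call $\|\mathcal E(\cdot)Z\|_{HS}^2$ the spectral measure of $Z$.

Suppose that $F(Y)-F(X)$ is Hilbert--Schmidt for all $F\in C_c^\infty(\R)$. If $I$ and $J$ are bounded intervals at positive distance, we may choose $F=0$ on $I$ and $F=1$ on $J$. Hence $1_J(Y)1_I(X)=1_J(Y)(F(Y)-F(X))1_I(X)$ is Hilbert--Schmidt. The spectral measures of these operators agree on the overlaps of the rectangles $I\times J$. They define a Radon measure $\nu$ on $\{(a,b)\in\R^2:a\ne b\}$ with
\[
\nu(I\times J)=\|1_J(Y)1_I(X)\|_{HS}^2 .
\]
We call $\nu$ the \emph{transition measure} of $(X,Y)$. The next lemma shows that nothing is lost by omitting the diagonal. Its last step is the orthogonality of the range and the kernel of a derivation \cite{Anderson}.

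\begin{lm}\label{lm:HS}
Let $F$ be real, bounded and continuous, and let $Z=F(Y)-F(X)$. Then
\[
\|Z\|_{HS}^2=\int(F(b)-F(a))^2\,d\nu(a,b)\in[0,\infty].
\]
If this is finite, the spectral measure of $Z$ is $(F(b)-F(a))^2\nu$.
\end{lm}
\begin{proof}
Take a locally finite partition of $\{a\neq b\}$ into half-open squares $I_n\times J_n$ which do not touch the diagonal. The operators $Z_n=1_{J_n}(Y)Z1_{I_n}(X)$ are mutually orthogonal, and their spectral measures are the restrictions of $(F(b)-F(a))^2\nu$ to the squares. By Bessel's inequality the integral is at most $\|Z\|^2_{HS}$.

Suppose that the integral is finite. Put $Z'=\sum_nZ_n$ and $W=Z-Z'$. Then $1_J(Y)W1_I(X)=0$ for bounded intervals at positive distance, and by strong limits for all disjoint intervals. It follows that $1_{(-\infty,c]}(Y)W=W1_{(-\infty,c]}(X)$ for all $c$, and so $F(Y)W=WF(X)$. Now apply the mean
\[
M_L(\,\cdot\,)=\frac1L\int_0^Le^{itF(Y)}(\,\cdot\,)e^{-itF(X)}\,dt .
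\]
We have $M_L(W)=W$. We have $\|M_L(Z)\|\le2/L$, because the integrand is a derivative. Finally $M_L(Z')\to0$ as $L\to\infty$, because the spectral measure of $Z'$ vanishes on $\{F(a)=F(b)\}$. Hence $W=0$.
\end{proof}

\subsection{Relative entropy for arbitrary densities}

We use the convention in which $\mathscr S(\omega_1,\omega_2)=\Tr\,\rho_1(\log\rho_1-\log\rho_2)$ for density matrices. Araki's relative entropy is the increasing limit of its restrictions to any increasing sequence of matrix subalgebras with dense union. In particular it is weak* lower semicontinuous \cite[Chapter 5]{OP}. For $x,y\in[0,1]$ let
\[
\KL(x,y)\doteq x\log\frac xy+(1-x)\log\frac{1-x}{1-y}\in[0,\infty].
\]

\begin{proposition}\label{prop:entropy}
Let $\nu$ be the transition measure of $(X,Y)$ and let $F:\R\to[0,1]$ be continuous. Then
\be\label{eq:entropy}
\mathscr S(\omega_{F(X)},\omega_{F(Y)})=\int\KL(F(a),F(b))\,d\nu(a,b).
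\ee
For arbitrary densities, $\mathscr S(\omega_\gamma,\omega_{\gamma'})$ is infinite unless $\gamma-\gamma'$ is Hilbert--Schmidt. In that case it equals $\int\KL\,d\nu$, with the transition measure of $(\gamma,\gamma')$.
\end{proposition}
\begin{proof}
By Taylor's formula, $\KL(x,y)=(x-y)^2\kappa(x,y)$, where
\[
\kappa(x,y)=\int_0^1\frac{(1-t)\,dt}{c_t(1-c_t)},\qquad c_t=y+t(x-y).
\]
The function $\kappa$ is lower semicontinuous on $[0,1]^2$, continuous in the interior, and at least $2$.

Let $Z=\gamma'-\gamma$. Denote by $\gamma_n,\gamma_n',Z_n$ the compressions to an increasing sequence of finite-dimensional subspaces with dense union. In finite dimensions the relative entropy is $\sum_{i,j}|\langle e_i,e'_j\rangle|^2\KL(x_i,y_j)$, where $(x_i,e_i)$ and $(y_j,e_j')$ are the eigenvalues and eigenvectors of the two densities. Therefore
\[
\mathscr S(\omega_\gamma,\omega_{\gamma'})=\lim_n\int\kappa\,d\sigma_n\ge2\|Z\|_{HS}^2 ,
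\]
where $\sigma_n$ is the spectral measure of $Z_n$ for the pair $(\gamma_n,\gamma_n')$.

Take $\gamma=F(X)$ and $\gamma'=F(Y)$. If $Z$ is not Hilbert--Schmidt, both sides of \eqref{eq:entropy} are infinite, by Lemma \ref{lm:HS}. Otherwise the moments $\Tr\,Z_n\gamma_n'^{\,l}Z_n\gamma_n^k$ of $\sigma_n$ converge to $\Tr\,Z\gamma'^{\,l}Z\gamma^k$. So $\sigma_n$ converges weakly to the image of $(F(a)-F(b))^2\nu$ under $F\times F$. This proves \eqref{eq:entropy} if $F$ stays away from $0$ and $1$, and it proves the inequality $\ge$ in general. For the opposite inequality apply \eqref{eq:entropy} to $F_\epsilon=\epsilon+(1-2\epsilon)F$. By joint convexity, $\KL(F_\epsilon(a),F_\epsilon(b))\le\KL(F(a),F(b))$, and lower semicontinuity of $\mathscr S$ allows us to let $\epsilon\to0$.

Finally, if $\gamma-\gamma'$ is Hilbert--Schmidt, then so is $F(\gamma)-F(\gamma')$ for $F\in C_c^\infty$, by Duhamel's formula. Thus the transition measure of $(\gamma,\gamma')$ exists.
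\end{proof}

\section{Equilibrium states and approach to equilibrium in strong fields}\label{se:strong}

\subsection{Estimates on the transition measure}

We return to the operators $D$ and $Y$ of \eqref{eq:Y}. The ultraviolet behaviour is controlled by smoothness in time, as in \cite{Seipp} and \cite[Proposition 1]{BFP}. We expand around the interacting propagator, however, so that the bounds do not grow with the duration of the switching.

\begin{lm}\label{lm:bounds}
For $X=D$, all $n\ge0$, all real $F\in C_c^\infty(\R)$ and all $\tau,k\in\R$,
\be\label{eq:bounds}
\|\partial_\tau^n(e^{i\tau Y}e^{-i\tau X})\|\le c_n,\qquad\|F(Y-k)-F(X-k)\|_{\rm tr}\le c_F\langle k\rangle^4 .
\ee
The constants depend on the potential only through $B$ and upper bounds for $\sup_t\|V(t)\|_{C^3}$ and for the numbers $v_n\doteq\int\|\partial_t^nV(t)\|\,dt$, $n\ge1$.
\end{lm}
\begin{proof}
For $|\tau|<1$, the propagator from time $-1$ to time $T+1$ for the shifted potential $V(\cdot+\tau)$ is
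\[
U(T+1+\tau,-1+\tau)=e^{-iH}U\,\big(e^{-i\tau Y}e^{i\tau D}\big)\,e^{-iD}.
\]
Expand it in the Dyson series around $U(t,t')$, with the perturbation $W_\tau=V(\cdot+\tau)-V$. The $l$-th term is a symmetric $l$-linear map on $L^1(\R,B(\mathcal H))$ of norm at most $1/l!$, evaluated at $W_\tau$. The map $\tau\mapsto W_\tau$ is smooth in $L^1$, it vanishes at $0$, and its $n$-th derivative has norm $v_n$. Hence the $n$-th derivative of $\Gamma(\tau)=e^{i\tau Y}e^{-i\tau D}$ at $\tau=0$ is bounded by a polynomial in $v_1,\dots,v_n$. The same bound holds everywhere, since $\Gamma(\tau+\sigma)=e^{i\sigma Y}\Gamma(\tau)e^{-i\sigma D}$.

For the second estimate put $H_t=D+V(t)$ and $F_k=F(\cdot-k)$, and write $F(E)=\int\check F(\tau)e^{i\tau E}d\tau$. Then
\be\label{eq:duhamel}
F(Y)-F(D)=\int_0^TU(0,t)\,\partial_tF(H_t)\,U(t,0)\,dt,\qquad
\partial_tF(H_t)=i\int d\tau\,\check F(\tau)\int_0^\tau d\sigma\,e^{i(\tau-\sigma)H_t}\dot Ve^{i\sigma H_t}.
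\ee
Choose a real $\tilde F\in C_c^\infty$ with $F=F\tilde F$. The Leibniz rule and $|\check F_k|=|\check F|$ give
\[
\|\partial_tF_k(H_t)\|_{\rm tr}\le C\|\dot V(t)\|\big(\|1_B\tilde F_k(H_t)\|_{\rm tr}+\|1_BF_k(H_t)\|_{\rm tr}\big).
\]
The operator $1_B(D+i)^{-4}$ is trace class \cite[Chapter 4]{Simon}. The operator $(D+i)^4(H_t+i)^{-4}$ is bounded in terms of $\|V(t)\|_{C^3}$, and $\|(H_t+i)^4F_k(H_t)\|\le C\langle k\rangle^4$. The same holds for $\tilde F_k$. Hence $\|\partial_tF_k(H_t)\|_{\rm tr}\le C\|\dot V(t)\|\langle k\rangle^4$, and we integrate over $t$.
\end{proof}

We call a function $w$ on $\R^2$ \emph{admissible} if $w(a,b)=(a-b)^2\kappa(a,b)$, where $\kappa$ is continuous and $|\kappa(a,b)|\le C\langle a-b\rangle^M\langle a\rangle^{-6}$ for some $C$ and $M$.

\begin{proposition}\label{prop:tails}
Let $X,Y$ satisfy \eqref{eq:bounds}, let $\nu$ be their transition measure and let $w$ be admissible. Then
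\[
\int_{|a|+|b|\ge R}|w|\,d\nu\le C\langle R\rangle^{-1}\qquad(R\ge0),
\]
where $C$ depends only on $w$ and on the constants in \eqref{eq:bounds}.
\end{proposition}
\begin{proof}
Let $\Delta_k=[k,k+1)$ for $k\in\mathbb Z$. It suffices to show that, for all $N$,
\be\label{eq:cells}
\int_{\Delta_k\times\Delta_l}(a-b)^2\,d\nu\le C_N\langle k\rangle^4\langle k-l\rangle^{-N},
\ee
since the claim then follows by summation. For $|k-l|\le1$ choose $F$ with $F(x)=x$ on $[-1,2]$. Then \eqref{eq:cells} follows from Lemma \ref{lm:HS} and from $\|Z\|^2_{HS}\le\|Z\|\,\|Z\|_{\rm tr}$, applied to $Z=F(Y-k)-F(X-k)$.

For $|k-l|\ge2$ put $Z=1_{\Delta_l}(Y)1_{\Delta_k}(X)$ and $d=|k-l|-1$. Choosing $F=1$ on $[0,1]$ with support in $(-1,2)$, we see that $\|Z\|_{\rm tr}\le c_F\langle k\rangle^4$. For $n\ge1$ there is $p\in L^1(\R)$ with $\int p(\tau)e^{i\tau x}d\tau=(ix)^{-n}$ for $|x|\ge1$. With $\Gamma(\tau)=e^{i\tau Y}e^{-i\tau X}$, the spectral calculus for $\mathcal E$ gives
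\[
Z=d^{-n}\int p(\tau)\,1_{\Delta_l}(Y)\,\Gamma^{(n)}(\tau/d)\,1_{\Delta_k}(X)\,d\tau .
\]
Hence $\|Z\|\le C_nd^{-n}$, and $\nu(\Delta_k\times\Delta_l)\le\|Z\|\,\|Z\|_{\rm tr}$ gives \eqref{eq:cells}.
\end{proof}

The functions of thermodynamic interest are admissible. With $\Lambda(E)=\log(1+e^{-\beta(E-\mu)})$ we have
\[
\KL(f(a),f(b))=\Lambda(b)-\Lambda(a)-\Lambda'(a)(b-a)=(a-b)^2\int_0^1(1-t)\Lambda''(a+t(b-a))\,dt .
\]
Here $\Lambda''$ is a Schwartz function, and $\langle a+t(b-a)\rangle^{-6}\le8\langle a-b\rangle^6\langle a\rangle^{-6}$. The same argument applies to $\KL(f(b),f(a))$, and to $(F(a)-F(b))^2$ for $F=f,\sqrt f,\sqrt{1-f}$.

\subsection{Quasi-equivalence, stability and entropy production}

Let $P_{\rm p}$ be the projection onto the span of the eigenvectors of $H$. For $t\ge0$ let $\omega'_t$ be the state with density $e^{-itH}Uf(D)U^*e^{itH}$.

\begin{thm}\label{thm:strong}
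The following statements hold for every potential as in Section \ref{se:model}, every $\beta>0$ and every $\mu\in\R$.
\begin{enumerate}
\item[(a)] The states $\omega'$ and $\omega$ are quasi-equivalent. With the transition measure $\nu$ of $(D,Y)$,
\[
\mathscr S(\omega',\omega)=\int\KL(f(a),f(b))\,d\nu<\infty,\qquad\mathscr S(\omega,\omega')=\int\KL(f(b),f(a))\,d\nu<\infty .
\]
\item[(b)] As $t\to\infty$, $\omega'_t$ converges weak* to $\omega$ if and only if $P_{\rm p}(Uf(D)U^*-f(H))P_{\rm p}=0$. In particular it does so whenever $H$ has no eigenvalues.
\item[(c)] $\sup_t\mathscr S(\omega',\omega'_t)<\infty$. Hence the mean entropy production $t^{-1}\mathscr S(\omega',\omega'_t)$ tends to zero, whether or not equilibrium is approached.
\end{enumerate}
\end{thm}
\begin{proof}
(a) By Lemma \ref{lm:HS} and Proposition \ref{prop:tails}, $F(Y)-F(D)$ is Hilbert--Schmidt for $F=f,\sqrt f,\sqrt{1-f}$. The last two cases are the Powers--St{\o}rmer criterion for quasi-equivalence \cite{PS}. The remaining claims follow from Propositions \ref{prop:entropy} and \ref{prop:tails}.

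(b) The operator $Z=Uf(D)U^*-f(H)$ is compact, and $H$ has no singular continuous spectrum (Lemma \ref{lm:spectral}). Hence $e^{-itH}(Z-P_{\rm p}ZP_{\rm p})e^{itH}\to0$ weakly. The matrix elements of $e^{-itH}Ze^{itH}$ between eigenvectors have constant modulus. So $e^{-itH}Ze^{itH}\to0$ weakly if and only if $P_{\rm p}ZP_{\rm p}=0$. For quasi-free states, weak* convergence is weak convergence of the densities.

(c) Validity of \eqref{eq:bounds} is a symmetric, transitive and unitarily invariant relation between selfadjoint operators, by the Leibniz rule and the triangle inequality. Both $UDU^*$ and $e^{-itH}UDU^*e^{itH}$ are related to $H$, with constants independent of $t$. We apply Propositions \ref{prop:entropy} and \ref{prop:tails} to this pair.
\end{proof}

We did not use the expansion of $f(D+\mathcal K)$ in powers of $\mathcal K$, for which \cite[Theorem 5]{BFP} requires $\|\mathcal K\|<\beta^{-1}$. The classical Matsubara sum gives its exact range of validity in terms of $\|\mathcal K\|$. This range does not shrink to zero at low temperature.

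\begin{proposition}\label{prop:series}
Let $\mu=0$ and $r=\sqrt{m^2+\pi^2/\beta^2}$. The Taylor series of $f(D+\mathcal K)$ converges in norm to $f(D+\mathcal K)$ for all bounded selfadjoint $\mathcal K$ with $\|\mathcal K\|<r$. The number $r$ cannot be increased.
\end{proposition}
\begin{proof}
Let $z_n=i(2n+1)\pi/\beta$ and $R_n=(D-z_n)^{-1}$, so that $\|R_n\|=(m^2+|z_n|^2)^{-1/2}\le1/r$. We have $f(E)=\frac12-\beta^{-1}\sum_n(E-z_n)^{-1}$, with symmetric summation. Therefore
\[
f(D+\mathcal K)-f(D)=-\beta^{-1}\sum_{l\ge1}\sum_{n\in\mathbb Z}R_n(-\mathcal KR_n)^l ,
\]
and the double series converges absolutely for $\|\mathcal K\|<r$. For $\mathcal K=c1$ the $l$-th term has norm at least $|f^{(l)}(m)c^l|/l!$. This is unbounded for $|c|>r$, because $f$ has a pole at distance $r$ from $m$.
\end{proof}

\section{Slow switching and propagation through the thresholds}\label{se:slow}

\subsection{Critical couplings and levels}\label{se:levels}

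From now on $V(t)=h(t/T)V$ with $T\ge1$. Here $V=A^0+\vec\alpha\cdot\vec A$ is smooth and supported in $B$, and $h$ is a smooth real function which vanishes for $s\le0$ and is constant for $s\ge1$. We put
\[
H(s)\doteq D+h(s)V,\qquad U_T(s,s')\doteq U(Ts,Ts'),\qquad U_T\doteq U_T(1,0).
\]
We write $Y_T$, $\nu_T$, $\omega_T'$ for $Y$, $\nu$, $\omega'$. Since $v_n=T^{1-n}\|h^{(n)}\|_{L^1}\|V\|$, Proposition \ref{prop:tails} holds for $\nu_T$ uniformly in $T$. As in \eqref{eq:Y}, for $s'\le s$,
\be\label{eq:energy}
\|H(s)U_T(s,s')-U_T(s,s')H(s')\|\le\|V\|\int_{s'}^s|h'| .
\ee
Moreover, Duhamel's formula gives
\be\label{eq:frozen}
\|U_T(s+t/T,s)-e^{-itH(s)}\|\le Ct^2/T .
\ee

Let $G(E)\doteq1_B(D-E-i0)^{-1}1_B$. It is a compact operator on $L^2(B,\mathbb C^4)$, norm continuous in $E\in\R$ (Appendix \ref{se:spectral}). We call a coupling $\lambda$ \emph{critical} if $1+\lambda VG(m)$ or $1+\lambda VG(-m)$ is not invertible. This includes both threshold eigenvalues and threshold resonances. By compactness, a bounded interval contains only finitely many critical couplings. We call $s$ a critical time if $h(s)$ is critical, and we assume throughout that \emph{there are only finitely many critical times in $[0,1]$}. This holds for every $V$ if $h$ is strictly increasing on $[0,1]$, or piecewise strictly monotone. It holds for every $h$ if $V$ is small.

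By Lemma \ref{lm:spectral}, for non-critical $\lambda$ the operator $D+\lambda V$ has finitely many eigenvalues. They lie in $(-m,m)$, and their total multiplicity is locally constant. By analytic perturbation theory \cite[Chapter VII]{Kato}, the eigenvalues in $(-m,m)$ form distinct analytic branches, with analytic and mutually orthogonal eigenprojections, also at crossings. We continue each branch to its maximal open interval. Its derivative is bounded by $\|V\|$. At a finite endpoint it therefore has a limit, which must be $\pm m$, and the endpoint is critical.

We compose a branch with $h$ and restrict it to a connected component $I_j\subset[0,1]$ of the set where the composition is defined. We call the result a \emph{level}, and denote its energy, projection and multiplicity by $E_j(s)$, $P_j(s)$ and $d_j$. There are finitely many levels. Put
\[
a_j\doteq\lim_{s\downarrow\inf I_j}E_j(s),\qquad b_j\doteq\lim_{s\uparrow\sup I_j}E_j(s).
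\]
We say that the level \emph{begins} at $(\inf I_j,a_j)$ and \emph{ends} at $(\sup I_j,b_j)$. Since $D$ has no eigenvalues, $a_j=\pm m$. The level is \emph{surviving} if $|b_j|<m$, which means $1\in I_j$. It is \emph{bridging} if $b_j=-a_j$, and \emph{returning} if $b_j=a_j$.

\subsection{Averaging over the fast motion}

For a Hilbert--Schmidt operator $Z(s)$ let $Z(s)^\natural\doteq\sum_EP_EZ(s)P_E$, where $P_E$ runs over the eigenprojections of $H(s)$. The following lemma is a variant of the arguments behind the adiabatic theorem without a gap \cite{Bornemann,AE,Teufel}.

\begin{lm}\label{lm:average}
Let $Z(s)$ be integrable over $\R$ in the Hilbert--Schmidt norm, with $Z(s)^\natural=0$ almost everywhere. Then $\|\int U_T(0,s)Z(s)U_T(s,0)\,ds\|_{HS}\to0$ as $T\to\infty$.
\end{lm}
\begin{proof}
Substitute $s+t/T$ for $s$. By \eqref{eq:frozen} and the continuity of translations in $L^1$, the integral equals
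\[
\int U_T(0,s)\,e^{itH(s)}Z(s)e^{-itH(s)}\,U_T(s,0)\,ds+o(1),
\]
uniformly for $t\in[0,L]$. Averaging over $t$, we bound the upper limit of its norm by
\[
\int\Big\|\frac1L\int_0^Le^{itH(s)}Z(s)e^{-itH(s)}dt\Big\|_{HS}\,ds .
\]
By the mean ergodic theorem, the inner mean converges to $Z(s)^\natural$ as $L\to\infty$. The claim follows by dominated convergence.
\end{proof}

For each level we fix $s_j\in I_j$ and put $\Pi_j^T\doteq U_T(0,s_j)P_j(s_j)U_T(s_j,0)$.

\begin{lm}\label{lm:expansion}
Let $F\in C_c^\infty(\R)$ be real and let $T\to\infty$. For $s\in I_j$ and $s'\in[0,1]$ we have, in the Hilbert--Schmidt norm,
\begin{align}
U_T(0,s)P_j(s)U_T(s,0)&=\Pi_j^T+o(1),\label{eq:adiabatic}\\
F(Y_T)-U_T(0,s')F(H(s'))U_T(s',0)&=\sum_j\Big(\int_{I_j\cap[s',1]}\partial_sF(E_j(s))\,ds\Big)\Pi_j^T+o(1).\label{eq:expansion}
\end{align}
Moreover, in the strong operator topology,
\be\label{eq:state}
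U_Tf(D)U_T^*-f(H)-\sum_j(f(a_j)-f(b_j))\,U_T\Pi_j^TU_T^*\longrightarrow0 .
\ee
\end{lm}
\begin{proof}
Only countably many couplings are critical or give a crossing of branches. So for almost every $s$, either $h'(s)=0$, or the eigenprojections of $H(s)$ are exactly the $P_j(s)$. Since $P_k\dot P_jP_k=0$ for all $k$, we have $\dot P_j^{\,\natural}=0$ almost everywhere. Lemma \ref{lm:average}, applied to $\dot P_j$ between $s_j$ and $s$, gives \eqref{eq:adiabatic}.

By the proof of Lemma \ref{lm:bounds}, $\partial_sF(H(s))$ is bounded in the Hilbert--Schmidt norm. By \eqref{eq:duhamel} and $P_j\dot HP_j=\dot E_jP_j$, we have almost everywhere
\[
\big(\partial_sF(H(s))\big)^\natural=\sum_{j:\,s\in I_j}\partial_sF(E_j(s))\,P_j(s).
\]
The left hand side of \eqref{eq:expansion} is $\int_{s'}^1U_T(0,s)\,\partial_sF(H(s))\,U_T(s,0)\,ds$. By Lemma \ref{lm:average} we may replace $\partial_sF(H(s))$ by the sum above. Then \eqref{eq:adiabatic} and dominated convergence give \eqref{eq:expansion}.

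For $s'=0$, \eqref{eq:expansion} reads
\be\label{eq:expansion0}
F(Y_T)-F(D)=\sum_j(F(b_j)-F(a_j))\,\Pi_j^T+o(1).
\ee
Choose $0\le F\le1$ with $F=f$ on $[-R,R]$, $R>m$. For $\varphi$ in the domain of $H$, \eqref{eq:energy} shows that $DU_T^*\varphi$ is bounded uniformly in $T$. Hence $\|(f-F)(D)U_T^*\varphi\|+\|(f-F)(H)\varphi\|\le C/R$. We conjugate \eqref{eq:expansion0} with $U_T$ and let $R\to\infty$ to obtain \eqref{eq:state}.
\end{proof}

\subsection{No return from the continuous spectrum}

Returning levels drop out of \eqref{eq:expansion0}. To evaluate the remaining terms we have to know whether a particle carried through the gap by a bridging level can be captured by a later level. Let $P_{\rm c}(s)$ be the projection onto the continuous subspace of $H(s)$.

\begin{thm}\label{thm:noreturn}
Let $0\le s_-<s_*<s_+\le1$, and suppose that $s_*$ is not critical. Then, in the weak operator topology,
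\[
\lim_{T\to\infty}U_T(s_+,s_*)\,P_{\rm c}(s_*)\,U_T(s_*,s_-)=0 .
\]
\end{thm}
\begin{proof}
Fix $\varphi_\pm\in C_c^\infty(\R^3,\mathbb C^4)$. Put $t_\pm=Ts_\pm$, $t_*=Ts_*$, $H_*=H(s_*)$ and $\Psi_\pm(t)=U(t,t_\pm)\varphi_\pm$. By \eqref{eq:energy}, $H_*\Psi_\pm(t_*)$ is bounded uniformly in $T$. Also, $H_*$ has finitely many eigenvalues, all in $(-m,m)$. It therefore suffices to prove
\be\label{eq:goal}
\langle\rho(H_*)\Psi_+(t_*),\rho(H_*)\Psi_-(t_*)\rangle\longrightarrow0
\ee
for every real $\rho\in C_c^\infty(\R)$ whose support contains no eigenvalue of $H_*$.

We regard $\Psi_-$ as a free wave with a localized source. Let $\zeta$ be smooth, with $0\le\zeta\le1$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Define
\[
\Psi(t)=\zeta(t-t_-)\Psi_-(t)\quad(t\le t_+),\qquad\Psi(t)=e^{-i(t-t_+)D}\Psi_-(t_+)\quad(t\ge t_+),
\]
and put $g=(i\partial_t-D)\Psi$. Then $\|\Psi(t)\|$ and $\|g(t)\|$ are bounded uniformly in $t$ and $T$. The source $g$ vanishes outside $[t_--1,t_+]$, and $g(t)=h(t/T)V\Psi(t)$ on $(t_-,t_+)$. By finite propagation speed we may enlarge $B$, independently of $T$, so that every $g(t)$ is supported in $B$. The function $\Psi$ is the retarded solution
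\[
\Psi(t)=-i\int_{-\infty}^te^{-i(t-\tau)D}g(\tau)\,d\tau .
\]
Reversing time, we obtain in the same way an advanced solution which agrees with $\Psi_+$ on $[t_-,t_+]$. Call its source $g'$. All estimates below for $g$ hold for $g'$ as well.

For a function $\eta$ on $\R$ we write $\eta_T(t)=\eta(t/T)$. The norms $L^p$ refer to functions of $t$ with values in $\mathcal H$, and $\hat u(E)=\int e^{iEt}u(t)\,dt$. For $\rho\in C_c^\infty(\R)$ let $\mathsf Ru=\check\rho*u$ be the multiplication of $\hat u$ by $\rho$. We use the matrices $M_\theta$, $\theta=\pm m$, and the kernel $\mathsf G$ of Lemma \ref{lm:decay}, so that $1_B\mathsf R\Psi=\mathsf G*g$.

\emph{Step 1: a bound at the threshold energy.} Define the $\mathbb C^4$-valued functionals
\[
q_T^\theta(\eta)\doteq T^{-3/4}\int\eta_T(t)\,e^{i\theta t}M_\theta g(t)\,dt .
\]
We claim that for $\eta\in C_c^1(\R)$, $0<\delta\le1$ and $\delta T$ sufficiently large,
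\be\label{eq:apriori}
|q_T^\theta(\eta)|\le C\big(\delta^{3/4}\|\eta'\|_{L^1}+\delta^{-1/4}\|\eta\|_{L^1}\big).
\ee
Let $e\in\mathbb C^4$ be a unit vector with $m\alpha^0e=\theta e$. Let $\chi\in C_c^\infty(\R^3)$ be equal to $1$ near the origin, and put
\[
\xi=\frac1{2\theta}(D+\theta)\big[\chi(x/\ell)\,e\big].
\]
For large $\ell$ we have $\xi=e$ on $B$ and $\|\xi\|\le C\ell^{3/2}$. Since $D^2-m^2=-\Delta$, we also have $\|(D-\theta)\xi\|\le C\ell^{-1/2}$. The equation for $\Psi$ gives
\[
i\partial_t\big(e^{i\theta t}\langle\xi,\Psi(t)\rangle\big)=e^{i\theta t}\langle(D-\theta)\xi,\Psi(t)\rangle+e^{i\theta t}\langle e,M_\theta g(t)\rangle .
\]
Integrating against $\eta_T$, we find $T^{3/4}|\langle e,q_T^\theta(\eta)\rangle|\le C(\ell^{3/2}\|\eta'\|_{L^1}+T\ell^{-1/2}\|\eta\|_{L^1})$. The choice $\ell^2=\delta T$ proves \eqref{eq:apriori}. The sources vanish for $|t|>2T$, so for every $\eta\in C^1(\R)$ and large $T$ we obtain
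\be\label{eq:order1}
|q_T^\theta(\eta)|\le C\|\eta\|_{C^1([-3,3])} .
\ee

\emph{Step 2: a commutator estimate.} For $\rho,\eta\in C_c^\infty(\R)$ we claim that
\be\label{eq:commutator}
\|\eta_T\,(\mathsf G*g)-\mathsf G*(\eta_Tg)\|_{L^2}\longrightarrow0 .
\ee
The difference is $\int\mathsf G(t-\tau)(\eta_T(t)-\eta_T(\tau))g(\tau)\,d\tau$. Let $\zeta_\delta$ be smooth, with values in $[0,1]$, equal to $0$ on $(-\infty,\delta]$ and to $1$ on $[2\delta,\infty)$. We split $\mathsf G(t)$ by means of $\zeta_\delta(t/T)$, and use $\|g\|_{L^2}\le CT^{1/2}$. By Young's inequality and \eqref{eq:Gdecay}, the part with $1-\zeta_\delta$ contributes at most
\[
CT^{1/2}\int_{-\infty}^{2\delta T}\|\mathsf G(t)\|\,\frac{|t|}T\,dt\le C(T^{-1/2}+\delta^{1/2}).
\]
In the part with $\zeta_\delta$, the remainder $O(t^{-5/2})$ of \eqref{eq:Gdecay} contributes at most $CT^{1/2}(\delta T)^{-3/2}$. The leading term of \eqref{eq:Gdecay} gives the function
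\[
-iT^{-3/4}\sum_\theta c_\theta\rho(\theta)e^{-i\theta t}M_\theta^*\,q_T^\theta(\kappa_{t/T}),\qquad\kappa_s(s')=\frac{\zeta_\delta(s-s')}{(s-s')^{3/2}}\,(\eta(s)-\eta(s')).
\]
We have $\|\kappa_s\|_{C^1([-3,3])}\le C_\delta\langle s\rangle^{-3/2}$. By \eqref{eq:order1}, this function has $L^2$ norm at most $C_\delta T^{-1/4}$. Letting $T\to\infty$ and then $\delta\to0$ proves \eqref{eq:commutator}.

\emph{Step 3: no radiation at non-critical times.} Let $\sigma\in(s_-,s_+)$ be non-critical, and suppose that $\supp\rho$ contains no eigenvalue of $H(\sigma)$. We claim that there is an open interval $J$, with $\sigma\in J\subset(s_-,s_+)$, such that for $\eta\in C_c^\infty(J)$
\be\label{eq:local}
u\doteq\mathsf R(\eta_Tg)\longrightarrow0\quad\text{and}\quad v\doteq\mathsf G*(\eta_Tg)\longrightarrow0\qquad\text{in }L^2 .
\ee
We have $\hat v=-G\hat u$, and $\hat u$ is supported in $\supp\rho$. Hence $\|v\|_{L^2}\le C\|u\|_{L^2}$. By Lemma \ref{lm:spectral}, $1+h(\sigma)VG(E)$ is invertible for all $E\in\supp\rho$, with uniformly bounded inverse. Plancherel's theorem gives
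\[
\|u\|_{L^2}\le C\|u-h(\sigma)Vv\|_{L^2}.
\]
These constants do not depend on $J$ or $\eta$.

Now $\eta_Tg=(\eta h)_TV\Psi$. Since $\Psi$ is bounded and $\|\partial_t(\eta h)_T\|_{L^2}=O(T^{-1/2})$, the commutator $[\mathsf R,(\eta h)_T]\Psi$ is $O(T^{-1/2})$ in $L^2$. Together with \eqref{eq:commutator} this gives, in $L^2$,
\[
u=h_TV\eta_T(\mathsf G*g)+o(1),\qquad v=\eta_T(\mathsf G*g)+o(1).
\]
Let $\epsilon_J=\sup_J|h-h(\sigma)|$. Then
\[
\|u-h(\sigma)Vv\|_{L^2}\le\epsilon_J\|V\|\,\|v\|_{L^2}+o(1)\le C\epsilon_J\|u\|_{L^2}+o(1).
\]
For small $J$ this proves \eqref{eq:local}.

\emph{Step 4: the threshold functionals vanish.} We claim that
\be\label{eq:qzero}
q_T^\theta(\eta)\longrightarrow0\qquad\text{for all }\eta\in C^\infty(\R).
\ee
By \eqref{eq:order1} we may assume that $\eta$ has compact support. First let $\eta$ be supported in an interval $J$ as in Step 3, where we choose $\rho$ with $\rho(\pm m)=1$. Then $T^{3/4}q_T^\theta(\eta)=M_\theta\hat u(\theta)$. Since $\check\rho$ decays rapidly, the integral of $\|u(t)\|$ over $|t|>3T$ tends to zero. Hence $\|\hat u(\theta)\|\le(6T)^{1/2}\|u\|_{L^2}+o(1)$, and \eqref{eq:qzero} holds for this $\eta$.

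If $\supp\eta$ is disjoint from $[s_-,s_+]$, then $q_T^\theta(\eta)=0$ for large $T$. By a partition of unity, \eqref{eq:qzero} holds whenever $\eta$ vanishes near the finite set $\Sigma$ which consists of $s_-$, $s_+$ and the critical times between them. A general $\eta$ is the sum of such a function and a function $\eta_\delta$ supported in the $\delta$-neighbourhood of $\Sigma$, with $\|\eta_\delta'\|_{L^1}\le C$ and $\|\eta_\delta\|_{L^1}\le C\delta$. By \eqref{eq:apriori}, $\limsup_T|q_T^\theta(\eta_\delta)|\le C\delta^{3/4}$. This proves \eqref{eq:qzero}.

\emph{Step 5: proof of \eqref{eq:goal}.} Apply Step 3 with $\sigma=s_*$ and with the function $\rho$ of \eqref{eq:goal}, to both $g$ and $g'$. Choose $\eta\in C_c^\infty(J)$ equal to $1$ near $s_*$. Write $1=\eta_-+\eta+\eta_+$, where $\eta_-$ is supported to the left of $s_*$ and $\eta_+$ to the right. By \eqref{eq:frozen} and dominated convergence,
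\[
\rho(H_*)\Psi_-(t_*)=(\mathsf R\Psi)(t_*)+o(1).
\]
We split $\Psi$ into the retarded solutions with the sources $(\eta_-)_Tg$, $\eta_Tg$ and $(\eta_+)_Tg$. Each of them has norm $O(T)$.

Applying $\mathsf R$ to the middle one gives the retarded solution $\Psi_1$ with source $u$, and $1_B\Psi_1=v$. Thus $\partial_t\|\Psi_1\|^2=2\,\mathrm{Im}\langle v,u\rangle$, and $\|\Psi_1(t_*)\|^2\le2\|u\|_{L^2}\|v\|_{L^2}\to0$. For some $c>0$ and $|t-t_*|\le cT$, the third solution vanishes and the first solves the free equation. Since $\check\rho$ decays rapidly, we conclude that
\[
\rho(H_*)\Psi_-(t_*)=-i\rho(D)\int\eta_-(\tau/T)\,e^{-i(t_*-\tau)D}g(\tau)\,d\tau+o(1).
\]
The same formula holds for $\Psi_+$, with $i$, $\eta_+$, $g'$ in place of $-i$, $\eta_-$, $g$. Up to a sign and $o(1)$, the scalar product in \eqref{eq:goal} is therefore
\[
\iint\eta_+(\tau'/T)\,\eta_-(\tau/T)\,\big\langle g'(\tau'),\rho(D)^2e^{-i(\tau'-\tau)D}g(\tau)\big\rangle\,d\tau\,d\tau' .
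\]
Here $\tau'-\tau\ge cT$, and we insert \eqref{eq:decay}. The remainder contributes $O(T^2T^{-5/2})$. The leading term is
\[
\sum_\theta c_\theta\rho(\theta)^2\;T^{-3/4}\int\big\langle e^{i\theta\tau'}M_\theta g'(\tau'),\,p_T^\theta(\tau'/T)\big\rangle\,d\tau',\qquad
p_T^\theta(s')\doteq q_T^\theta\Big(s\mapsto\frac{\eta_+(s')\eta_-(s)}{(s'-s)^{3/2}}\Big).
\]
By \eqref{eq:order1} the functions $p_T^\theta$ are bounded in $C^2([-3,3])$, and by \eqref{eq:qzero} they tend to zero pointwise. Hence they tend to zero in $C^1([-3,3])$. By \eqref{eq:order1} for $g'$, the leading term tends to zero.
\end{proof}

We can now follow a level beyond its end.

\begin{lm}\label{lm:escape}
Suppose that the level $j$ ends at $(\bar s,\theta)$, with $\bar s<1$ and $\theta=\pm m$, and that no level begins at this point. Then $U_T(s,s_j)P_j(s_j)\to0$ weakly for every $s\in(\bar s,1]$.
\end{lm}
\begin{proof}
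For small $\delta>0$ the time $s_*=\bar s+\delta$ is non-critical and less than $s$. There are finitely many levels and none begins at $(\bar s,\theta)$. So the eigenvalues of $H(s_*)$ have distance at least $c$ from $\theta$, where $c>0$ does not depend on $\delta$. By \eqref{eq:energy} and $|E_j(\bar s-\delta)-\theta|\le C\delta$,
\[
\|(H(s_*)-\theta)\,U_T(s_*,\bar s-\delta)P_j(\bar s-\delta)\|\le C\delta .
\]
With \eqref{eq:adiabatic} it follows that $\limsup_T\|(1-P_{\rm c}(s_*))U_T(s_*,s_j)P_j(s_j)\|\le C\delta/c$. By Theorem \ref{thm:noreturn}, every weak limit point of $U_T(s,s_j)P_j(s_j)$ has norm at most $C\delta/c$. Now let $\delta\to0$.
\end{proof}

\section{The adiabatic limit of the state and of the relative entropy}\label{se:limit}

\subsection{The limit formulas}

We use the setting of Section \ref{se:levels} and the following condition.
\begin{enumerate}
\item[(N)] \emph{No level begins at a point $(s,\pm m)$ at which a bridging level ends.}
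\end{enumerate}

\begin{thm}\label{thm:main}
Let the potential be smooth, of compact support and of arbitrary strength, and assume {\rm(N)}. Let $\beta>0$ and $\mu\in\R$.
\begin{enumerate}
\item[(a)] For every admissible $w$ we have $\int w\,d\nu_T\to\sum_jd_j\,w(a_j,b_j)$ as $T\to\infty$. In particular
\be\label{eq:main}
\lim_{T\to\infty}\mathscr S(\omega'_T,\omega)=\sum_jd_j\,\KL(f(a_j),f(b_j)),\qquad
\lim_{T\to\infty}\mathscr S(\omega,\omega'_T)=\sum_jd_j\,\KL(f(b_j),f(a_j)).
\ee
\item[(b)] Suppose in addition that no bridging level ends at $s=1$, for instance because $h(1)$ is not critical. Then $\omega'_T$ converges weak* to the stationary quasi-free state with density
\be\label{eq:NESS}
\operatorname*{s-lim}_{T\to\infty}U_Tf(D)U_T^*=f(H)+\sum_{j\ \mathrm{surviving}}(f(a_j)-f(b_j))\,P_j(1).
\ee
\end{enumerate}
\end{thm}
\begin{proof}
Call a level active if it is surviving or bridging. Let $j$ be active, and let $k\ne j$ be a level such that $I_k$ either meets $I_j$ or lies to the right of it. We claim that
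\be\label{eq:orthogonal}
\|\Pi_k^T\Pi_j^T\|\longrightarrow0 .
\ee
In the first case this follows from \eqref{eq:adiabatic}, since $P_k(s)P_j(s)=0$ at a common time. In the second case $j$ is bridging and ends before $s_k$. By (N) and Lemma \ref{lm:escape}, $P_k(s_k)U_T(s_k,s_j)P_j(s_j)\to0$ weakly. The convergence holds in norm, as both projections have finite rank. In particular \eqref{eq:orthogonal} holds for any two distinct active levels.

Let $j$ be active and let $F\in C_c^\infty$ be real. We multiply \eqref{eq:expansion}, with $s'=s_j$, from the right by $\Pi_j^T$. By \eqref{eq:orthogonal} only the $j$-th term of the sum remains, and the terms $F(E_j(s_j))\Pi_j^T$ on the two sides cancel. This gives the first of the relations
\be\label{eq:localized}
F(Y_T)\Pi_j^T=F(b_j)\Pi_j^T+o(1),\qquad F(D)\Pi_j^T=F(a_j)\Pi_j^T+o(1).
\ee
The second follows from the first, \eqref{eq:expansion0} and \eqref{eq:orthogonal}.

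Let $F_1,F_2\in C_c^\infty$ be real and put $Z_T=F(Y_T)-F(D)$. By Lemma \ref{lm:HS}, \eqref{eq:expansion0}, \eqref{eq:orthogonal} and \eqref{eq:localized},
\[
\int F_1(a)F_2(b)(F(b)-F(a))^2\,d\nu_T=\Tr\,Z_TF_2(Y_T)Z_TF_1(D)\longrightarrow\sum_jd_j\,F_1(a_j)F_2(b_j)(F(b_j)-F(a_j))^2 .
\]
We may choose $F(x)=x$ on an arbitrarily large interval. Therefore $(a-b)^2\nu_T$ converges vaguely on $\R^2$ to $\sum_jd_j(a_j-b_j)^2\delta_{(a_j,b_j)}$. Proposition \ref{prop:tails} holds uniformly in $T$ and extends the convergence to all admissible $w$. Formula \eqref{eq:main} now follows from Theorem \ref{thm:strong}(a).

For (b) we use \eqref{eq:state}, where the coefficients of the returning levels vanish. For a surviving level, $U_T\Pi_j^TU_T^*\to P_j(1)$ by \eqref{eq:adiabatic}. For a bridging level, $U_T\Pi_j^TU_T^*\to0$ strongly by Lemma \ref{lm:escape}.
\end{proof}

We note some consequences, all under condition (N). By \eqref{eq:main}, slow switching is reversible, in the sense that $\mathscr S(\omega'_T,\omega)\to0$, if and only if every level is returning. For small potentials there are no levels, and we recover the vanishing of the entropy discussed in \cite{BFP}. A bridging level leaves no trace in the limit state \eqref{eq:NESS}, because its particle escapes to infinity. It does contribute to the entropy, by $d_j\,\beta m\tanh(\beta m/2)$ if $\mu=0$.

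Suppose next that $H$ has an eigenvalue in $(-m,m)$ and that (b) applies. Since $f$ is strictly monotone, \eqref{eq:NESS} and Theorem \ref{thm:strong}(b) show that equilibrium is not approached for any sufficiently large $T$. This is the behaviour expected in \cite[Section 4]{BFP}.

Finally let $h(1)=0$, so that the field is switched on and off again. Let $P$ and $Q$ be the positive and negative spectral projections of $D$. The mean number of pairs created from the vacuum is $\|PU_TQ\|_{HS}^2$. It equals $\int F(-a)F(b)\,d\nu_T$, where $F$ is smooth, $F=0$ on $(-\infty,m/2]$ and $F=1$ on $[m,\infty)$. The integrand is admissible, since $|a-b|\ge\max(m,|a|)$ on its support. Hence
\[
\lim_{T\to\infty}\|PU_TQ\|_{HS}^2=\sum_{j:\ a_j=-m,\ b_j=m}d_j .
\]
For smooth potentials, this extends adiabatic pair creation \cite{PD} to several levels and to threshold resonances. It also shows that no further pairs are created.

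\subsection{The condition (N)}

We now discuss how restrictive the hypothesis is. The proofs of the following two propositions are given in Appendices \ref{se:generic} and \ref{se:example}.

\begin{proposition}\label{prop:N}
Condition {\rm(N)} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $A^0=0$, or $\|V\|(\max h-\min h)<2m$.
\item[(ii)] $A^0\ge|\vec A|$ everywhere or $A^0\le-|\vec A|$ everywhere, and $h$ is monotone near each critical time.
\item[(iii)] $h$ is strictly increasing on $[0,1]$, and the potential is $(A^0+\epsilon\chi,\vec A)$. Here $A$ is arbitrary, $\chi\in C_c^\infty(\R^3)$ is nonnegative and positive on $\supp A$, and $\epsilon$ lies outside a countable set depending on $A$ and $\chi$.
\end{enumerate}
\end{proposition}

The exceptional potentials in (iii) do occur, and for them Theorem \ref{thm:main} can fail.

\begin{proposition}\label{prop:example}
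Let $h$ be strictly increasing on $[0,1]$, with $h(1)=1$. There is a smooth, radial, compactly supported electric potential, for which the coupling $1$ is not critical, with the following property. For some surviving level $k$ and some unit vector $\varphi$ in the range of $P_k(1)$,
\[
\lim_{T\to\infty}\langle\varphi,U_Tf(D)U_T^*\varphi\rangle=f(-a_k),
\]
whereas \eqref{eq:NESS} would give $f(a_k)$.
\end{proposition}

\appendix
\section{}

\subsection{Spectral properties}\label{se:spectral}

For $\mathrm{Im}\,z>0$ the operator $(D-z)^{-1}$ has the kernel $(D+z)\,e^{ik|x-y|}/(4\pi|x-y|)$, where $k^2=z^2-m^2$ and $\mathrm{Im}\,k>0$. Its singularity is of order $|x-y|^{-2}$. Hence $G(z)=1_B(D-z)^{-1}1_B$ is compact and extends norm continuously to the closed upper half plane, including $z=\pm m$. For $|E|\le m$ the operator $G(E)$ is selfadjoint. The following facts are standard \cite{BG,Thaller}, and we recall the argument.

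\begin{lm}\label{lm:spectral}
Let $V$ be a smooth Hermitian potential supported in $B$, and let $H=D+V$. For $|E|>m$ the operator $1+VG(E)$ is invertible. For $|E|<m$ it is invertible if and only if $E$ is not an eigenvalue of $H$. The operator $H$ has no singular continuous spectrum, its essential spectrum is $\R\setminus(-m,m)$, and it has no eigenvalues with $|E|>m$. If $1+VG(\theta)$ is invertible for a threshold $\theta$, then a neighbourhood of $\theta$ is free of eigenvalues, uniformly under small changes of $V$ in $B$. All these statements hold with $E-i0$ in place of $E+i0$.
\end{lm}
\begin{proof}
The essential spectrum is given by Weyl's theorem, and the case $|E|<m$ is the Birman--Schwinger principle. Elements of the kernel of $1+VG(E)$ are supported in $\supp V$, so invertibility does not depend on the choice of $B$.

Let $|E|>m$ and $g=-VG(E)g$. Put $u=(D-E-i0)^{-1}g$. Then $\langle g,G(E)g\rangle=-\langle Vu,u\rangle$ is real. Its imaginary part is a positive multiple of the integral of $|(D(p)+E)\hat g(p)|^2$ over the sphere $p^2=E^2-m^2$, where $\hat g$ is the spatial Fourier transform. Thus the far field of $u$ vanishes, and by Rellich's uniqueness theorem $u=0$ outside $B$. Since $(D+V-E)u=0$, the function $u$ is smooth and $|\Delta u|\le C(|u|+|\nabla u|)$. Unique continuation gives $u=0$, and so $g=0$. By the Fredholm alternative $1+VG(E)$ is invertible.

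If $1+VG(E)$ is invertible, then $1_B(H-z)^{-1}1_B=G(z)(1+VG(z))^{-1}$ is bounded for $z$ near $E$. As $B$ can be taken arbitrarily large, the spectrum of $H$ near $E$ is purely absolutely continuous. Invertibility is stable under small changes of $E$ and $V$, which gives the remaining claims.
\end{proof}

\subsection{Local decay}

For $\theta=\pm m$ define $M_\theta:L^2(B,\mathbb C^4)\to\mathbb C^4$ by $M_\theta u\doteq\frac12(1+\frac\theta m\alpha^0)\int_Bu\,d^3x$. For $\rho\in C_c^\infty(\R)$ put
\[
\check\rho(t)=\frac1{2\pi}\int\rho(E)e^{-iEt}dE,\qquad\mathsf G\doteq\check\rho*\big(-i1_{t>0}\,1_Be^{-itD}1_B\big).
\]

\begin{lm}\label{lm:decay}
There are constants $c_{\pm m}$ such that, in operator norm and for $t\ge1$,
\begin{align}
1_B\rho(D)e^{-itD}1_B&=t^{-3/2}\sum_{\theta=\pm m}c_\theta\rho(\theta)e^{-i\theta t}M_\theta^*M_\theta+O(t^{-5/2}),\label{eq:decay}\\
\mathsf G(t)&=-it^{-3/2}\sum_{\theta=\pm m}c_\theta\rho(\theta)e^{-i\theta t}M_\theta^*M_\theta+O(t^{-5/2}).\label{eq:Gdecay}
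\end{align}
The kernel $\mathsf G$ is bounded and decays rapidly as $t\to-\infty$, and $\int e^{iEt}\mathsf G(t)\,dt=-\rho(E)G(E)$.
\end{lm}
\begin{proof}
Let $\varepsilon(p)=\sqrt{p^2+m^2}$, and let $P_\pm(p)$ be the spectral projections of $D(p)$. The integral kernel of $\rho(D)e^{-itD}$ is
\[
(2\pi)^{-3}\sum_\pm\int e^{\mp it\varepsilon(p)}e^{ip(x-y)}\rho(\pm\varepsilon(p))P_\pm(p)\,d^3p .
\]
The amplitudes have compact support and are smooth, uniformly for $x,y\in B$. The only critical point of the phase is $p=0$, it is nondegenerate, and $P_\pm(0)=\frac12(1\pm\alpha^0)$. So \eqref{eq:decay} follows by stationary phase \cite[Theorems 7.7.1 and 7.7.5]{Hormander}. Next,
\[
\mathsf G(t)=-i1_Be^{-itD}\int_{-\infty}^t\check\rho(\tau)e^{i\tau D}d\tau\,1_B .
\]
This differs from $-i1_{t>0}1_B\rho(D)e^{-itD}1_B$ by a rapidly decaying term. Finally, $-i\int_0^\infty e^{izt}e^{-itD}dt=-(D-z)^{-1}$ for $\mathrm{Im}\,z>0$, and the limit $\mathrm{Im}\,z\to0$ gives the Fourier transform of $\mathsf G$.
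\end{proof}

\subsection{Proof of Proposition \ref{prop:N}}\label{se:generic}

(i) If $A^0=0$, then $H(s)^2\ge m^2$ and there are no levels. In the second case no level can be bridging, because the branches are Lipschitz continuous with constant $\|V\|$.

(ii) The operator $V$ is semidefinite, so near a critical time all levels are monotone in the same direction. If they increase, they can end only at $m$ and begin only at $-m$. The other case is symmetric.

(iii) We treat the threshold $m$. For $-m$ one exchanges ``above'' and ``below'' in the argument. Let $B\supset\supp\chi$ and $H(\lambda,\epsilon)=D+\lambda(V+\epsilon\chi)$, $\lambda>0$. The operator $G(m)$ maps $L^2(B)$ into $H^1(B)$, so it belongs to the fourth Schatten class. The regularized determinant \cite[Chapter 9]{Simon}
\[
d(\lambda,\epsilon)={\det}_4\big(1+\lambda(V+\epsilon\chi)G(m)\big)
\]
is entire, and it vanishes exactly where the operator is not invertible.

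The real zero set $\mathcal Z$ of $d$ contains no segment with constant $\epsilon$, since $d(0,\epsilon)=1$. Suppose that it contained a segment with constant $\lambda$. Then $d(\lambda,i)=0$, so there would be $g\ne0$ with $g=-\lambda(V+i\chi)u$ and $u=G(m)g$. As $\langle g,u\rangle$ is real, $\chi u=0$. Hence $Vu=0$ and $g=0$, a contradiction. Outside a discrete set, the zero set of a nonzero real analytic function of two variables is an analytic curve. It follows that, outside a countable set of points, $\mathcal Z$ is locally the graph of a strictly monotone function $\epsilon(\lambda)$. We exclude the ordinates of these points.

Let $p\in\mathcal Z$ be one of the remaining points. Choose $E_0\in(-m,m)$ which is not an eigenvalue in a small neighbourhood of $p$. Let $O$ be the part of this neighbourhood above the graph, which we may take connected. It contains a vertical and a horizontal open segment ending at $p$. By Lemma \ref{lm:spectral}, the number $n$ of eigenvalues in $(E_0,m)$ is finite and constant on $O$.

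As we descend to $p$ along the vertical segment, the eigenvalues do not increase, so they stay below some $E_1<m$. We may assume that $E_1$ is not an eigenvalue of $H(p)$. Then $H(p)$ and all nearby operators have exactly $n$ eigenvalues in $(E_0,E_1)$. So on the horizontal segment, close to $p$, there are no eigenvalues in $[E_1,m)$. Thus branches can approach $m$ at $p$ from one side only, and it is impossible that one level ends there while another begins. \qed

\subsection{Proof of Proposition \ref{prop:example}}\label{se:example}

Let $v\in C_c^\infty((0,R))$ be a radial electric potential. We work in one partial wave subspace with spin-orbit quantum number $\kappa=4$ \cite[Section 4.6]{Thaller}. It reduces all operators which occur, its eigenvalues are simple, and the results of Section \ref{se:slow} apply to the restriction. The radial equations are
\[
u_1'=-\frac\kappa ru_1+(m+E-v)u_2,\qquad u_2'=\frac\kappa ru_2+(m-E+v)u_1 .
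\]
With $(u_1,u_2)=\varrho\,(\cos\vartheta,-\sin\vartheta)$ they become
\be\label{eq:pruefer}
\vartheta'=E-v-m\cos2\vartheta+\frac\kappa r\sin2\vartheta,\qquad(\log\varrho)'=-\frac\kappa r\cos2\vartheta-m\sin2\vartheta .
\ee
For $|E|\le m$, let $\Theta(E,v)$ be the angle at $r=R$ of the regular solution, with $\vartheta(0+)=\pi/2$, minus the angle at $r=R$ of the decaying free solution. At $E=m$ the latter solution is $(r^{-\kappa},0)$, and we take its angle to be $0$. By the comparison theorem for \eqref{eq:pruefer} (see \cite{Weidmann}), $\Theta$ is continuous, strictly increasing in $E$ and nonincreasing in $v$. A point $E\in(-m,m)$ is an eigenvalue if and only if $\Theta(E,v)\in\pi\mathbb Z$. The free regular solution at $E=m$ is $(2mr^{\kappa+1}/(2\kappa+1),r^\kappa)$, so that $\Theta(m,0)>0$. Differentiating \eqref{eq:pruefer} we find
\[
\partial_\lambda\Theta(m,\lambda v)=-\varrho(R)^{-2}\int_0^Rv\varrho^2\,dr .
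\]

\emph{Step 1: a potential which violates {\rm(N)}.} Choose a smooth function $\vartheta$ as follows. It equals the free regular angle on $(0,1]$ and equals $-\pi/4$ on $[2,L]$. It increases to $0$ on $[L,L+\epsilon]$ and vanishes afterwards. On $[1,2]$ we take it independent of $L$ and $\epsilon$. Define $v_1$ by the first equation in \eqref{eq:pruefer} with $E=m$, and take $R>L+\epsilon$. Then $v_1\in C_c^\infty((0,R))$ and $\Theta(m,v_1)=0$. On $[2,L]$ we have $v_1\le m$ and $\varrho(r)=\varrho(2)e^{m(r-2)}$. Therefore
\[
\int_0^Rv_1\varrho^2\,dr\le C+\Big(\frac12-\frac\pi4+O(\epsilon)\Big)\varrho(L)^2 ,
\]
which is negative for small $\epsilon$ and large $L$. So $\Theta(m,\lambda v_1)$ changes from negative to positive at $\lambda=1$. A multiple $v_2$ of $v_1$ then satisfies
\[
\Theta(m,v_2)>0\qquad\text{and}\qquad\min_{0\le\lambda\le1}\Theta(m,\lambda v_2)<0 .
\]

Choose $v_3\in C_c^\infty((0,R))$ with $v_3\le\min(0,v_2)$, and join $0$ to $v_2$ by the two segments through $v_3$. By monotonicity, $\Theta(m,v)>0$ along this path. By continuity, the path contains a potential $v$ with $\min_{0\le\lambda\le1}\Theta(m,\lambda v)=0$. Let $\lambda_0$ be the first zero of the analytic function $\lambda\mapsto\Theta(m,\lambda v)$ in $[0,1]$. It lies in $(0,1)$, and the function is positive on both sides of it. Hence, on both sides of $\lambda_0$, the equation $\Theta(E,\lambda v)=0$ defines an eigenvalue which tends to $m$ as $\lambda\to\lambda_0$. The level on the left cannot have begun at $m$, because $\lambda_0$ is the first zero. So it is bridging, and (N) fails in our subspace.

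\emph{Step 2: complete recapture.} Let $\lambda_c$ be the first positive coupling at which (N) fails in our subspace. We rescale $v$ so that $\lambda_c<1$ and no coupling in $(\lambda_c,1]$ is critical. At $\lambda_c$ a bridging level $j$ ends and a surviving level $k$ begins, with $a_k=b_j$. Together they form a Lipschitz function $E(\lambda)$ near $\lambda_c$.

Let $u_\lambda$ be the eigenfunction, normalized by $u_2\sim r^\kappa$ at the origin. The regular solution depends smoothly on $(\lambda,E)$. Hence $g_\lambda=\lambda vu_\lambda$ is Lipschitz continuous in $L^2(B)$ across $\lambda_c$, and $u_\lambda=-(D-E(\lambda))^{-1}g_\lambda$.

Spinors in our subspace contain only spherical harmonics of degrees $3$ and $4$. If such a spinor $g$ is supported in $B$, then $|\hat g(p)|\le C|p|^3\|g\|$. For $|E|<m$ we have $|(D(p)-E)^{-1}|\le C(1+|p|^{-2})$, and $|p|^{-1}$ is locally square integrable in $\R^3$. Thus, uniformly in $E,E'\in(-m,m)$,
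\[
\|(D-E)^{-1}g\|+\|(D-E)^{-1}(D-E')^{-1}g\|\le C\|g\| .
\]
It follows that $u_\lambda$, and with it the eigenprojection, extends to a Lipschitz function across $\lambda_c$. The proof of \eqref{eq:adiabatic} applies to this joint projection and gives $U_T\Pi_j^TU_T^*\to P_k(1)$.

We now evaluate \eqref{eq:state} on the unit eigenvector $\varphi$ of the level $k$ in our subspace. The other surviving levels do not contribute, by orthogonality. Neither does a bridging level which is continued in the same way at the other threshold. All remaining bridging levels drop out by Lemma \ref{lm:escape}. Therefore
\[
\lim_{T\to\infty}\langle\varphi,U_Tf(D)U_T^*\varphi\rangle=f(b_k)+\big(f(a_k)-f(b_k)\big)+\big(f(a_j)-f(b_j)\big)=f(a_j)=f(-a_k).
\]
This completes the proof. \qed

\end{document}
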